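\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,a4wide}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\ep}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[A fixed point construction of helical vortices]
{A fixed point construction of helical vortices with small cross-section
for the 3D Euler equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Cao and Wan that an infinite pipe
carries classical Euler flows whose vorticity is supported in one thin helical
tube, or in a regular polygon of such tubes, moving asymptotically by the
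binormal curvature flow. The proof also gives their multi-peak solutions of
\[
-\ep^2\dv(K(x)\nabla u)=(u-q|\ln\ep|)^p_+\ \text{ in }\Omega,
\qquad u=0\ \text{ on }\partial\Omega .
\]
Each vortex core is confined to a movable square of size $O(\ep)$. Schauder's
fixed point theorem gives a confined solution on which the sides of the square
exert no net force, and an elementary integral identity shows that the
confinement is then inactive. Neither a linearized operator nor an energy
functional is used.
\end{abstract}

\maketitle

\section{Introduction and main results}

The velocity $\mathbf v$ and the pressure $P$ of an ideal fluid in the pipe
$D=B_{R^*}(0)\times\R$ satisfy
\begin{equation}\label{euler}
\begin{cases}
\partial_t\mathbf v+(\mathbf v\cdot\nabla)\mathbf v=-\nabla P,\quad
\dv\mathbf v=0,&\text{in }D,\\
\mathbf v\cdot\mathbf n=0,&\text{on }\partial D,
\end{cases}
\end{equation}
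where $\mathbf n$ is the outer normal. We write $\mathbf w=\curl\mathbf v$ for
the vorticity.

A formal computation of Da Rios \cite{DR} predicts that a vortex tube of
thickness $\ep$ and circulation $c$ follows, in the time $\tau=|\ln\ep|t$, the
binormal curvature flow
$\partial_\tau\gamma=\frac{c}{4\pi}\partial_s\gamma\times\partial_{ss}\gamma$.
The vortex filament conjecture asks for Euler flows which realize a given
solution $\gamma$ of this equation. See Jerrard and Seis \cite{JS} for a
conditional result and Fraenkel \cite{Fr} for circles. Here we consider the
helices
\begin{equation}\label{helix}
\gamma(s,\tau)=\Big(r_*\cos\frac{s+a_*\tau}{\sqrt{k^2+r_*^2}},\
-r_*\sin\frac{s+a_*\tau}{\sqrt{k^2+r_*^2}},\
\frac{ks-b_*\tau}{\sqrt{k^2+r_*^2}}\Big),
\end{equation}
with $a_*=\frac{ck}{4\pi(k^2+r_*^2)}$ and $b_*=\frac{cr_*^2}{4\pi(k^2+r_*^2)}$.
Let $\bar R_\theta$ be the clockwise rotation of $\R^2$ through the angle
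$\theta$, let $\bar Q_\theta$ be the corresponding rotation about the
$x_3$-axis, and let $H_\theta x=\bar Q_\theta x+k\theta\mathbf e_3$. As
oriented curves,
\begin{equation}\label{motion}
\gamma(\tau)=\gamma(0)-k\alpha\tau\mathbf e_3=\bar Q_{\alpha\tau}\gamma(0),
\qquad \alpha=\frac{c}{4\pi k\sqrt{k^2+r_*^2}} .
\end{equation}

D\'avila, del Pino, Musso and Wei \cite{DDMW} found flows in $\R^3$
concentrating near \eqref{helix}. Cao and Wan \cite{CW} obtained classical
flows in $D$ whose vorticity vanishes outside a tube of thickness $O(\ep)$.
Their proof is a Lyapunov--Schmidt reduction. It needs accurate approximate
solutions, the non-degeneracy of a limiting profile, a uniform linear theory
and an expansion of the reduced energy. A second approach is to maximize an
energy and then determine the size and position of the maximizers from
asymptotic estimates. It gives helical patches in $D$ \cite{CW2} and in $\R^3$
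\cite{CLQW}, and flows with swirl \cite{QW}; a modification giving $C^1$ flows
is indicated in \cite{QW}. For compact cross-sections in $\R^3$ by gluing, see
\cite{AM,AMY}.

Our purpose is to prove the results of \cite{CW} by a more elementary method.
By a \emph{helical tube} with cross-section $A$ we mean a set
$\bigcup_{\theta\in\R}H_\theta(A\times\{0\})$, where $A\subset B_{R^*}(0)$ is
homeomorphic to a closed disc. We denote by $\delta_\gamma$ the arclength
measure on $\gamma$ and by $\mathbf t_\gamma$ its unit tangent.

\begin{theorem}\label{thm1}
Fix $k>0$, $c>0$ and $r_*\in(0,R^*)$. There are $\ep_0,R_1,R_2>0$ such that for
each $\ep\in(0,\ep_0]$ problem \eqref{euler} has a solution
$(\mathbf v_\ep,P_\ep)\in C^1(\overline D\times\R)$ with the following
properties.
\begin{enumerate}
\item The support of $\mathbf w_\ep(\cdot,0)$ is a helical tube, and its
cross-section $A_\ep$ satisfies $R_1\ep\le\diam A_\ep\le R_2\ep$.
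\item The tube travels, or equivalently rotates, without change of form:
\[
\supp\mathbf w_\ep(\cdot,t)=\supp\mathbf w_\ep(\cdot,0)-k\alpha|\ln\ep|t\,\mathbf e_3
=\bar Q_{\alpha|\ln\ep|t}\supp\mathbf w_\ep(\cdot,0).
\]
\item For every $\tau$,
$\mathbf w_\ep(\cdot,|\ln\ep|^{-1}\tau)\to
c\,\delta_{\gamma(\tau)}\mathbf t_{\gamma(\tau)}$ in distributions as
$\ep\to0$.
\end{enumerate}
\end{theorem}

The same construction gives polygons of helices.

\begin{theorem}\label{thm2}
Fix in addition an integer $m\ge2$, and set
$\gamma_j=\bar Q_{2\pi(j-1)/m}\gamma$. For all small $\ep$ problem
\eqref{euler} has a solution in $C^1(\overline D\times\R)$ such that
$\supp\mathbf w_\ep(\cdot,0)$ consists of $m$ disjoint helical tubes, which
move as in Theorem \ref{thm1}(2). The $j$-th cross-section shrinks to the point
$\bar R_{2\pi(j-1)/m}(r_*,0)$, and its diameter lies between $R_1\ep$ and
$R_2\ep$, with $R_1,R_2>0$ independent of $\ep$. For every $\tau$,
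\[
\mathbf w_\ep(\cdot,|\ln\ep|^{-1}\tau)\to
c\sum_{j=1}^m\delta_{\gamma_j(\tau)}\mathbf t_{\gamma_j(\tau)}
\quad\text{in distributions as }\ep\to0 .
\]
\end{theorem}

The idea is to allow vorticity only in a square of side comparable to $\ep$,
whose center is an unknown. The upper bound on the diameter then holds by
construction. One application of Schauder's theorem determines the profile, the
circulation and the center, in such a way that the forces on opposite sides of
the square are equal. Hence a core which presses on one side also presses on
the opposite side. Proposition \ref{key}, which is the main step, shows that a
core cannot stretch that far.

\begin{remark}
Theorems \ref{thm1} and \ref{thm2}, the model \eqref{model} and the constants
\eqref{qchoice} are due to Cao and Wan \cite{CW}. The passage to a planar
problem is standard; see \cite{ET,DDMW}. Lemma \ref{potential} is a local
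version of the decomposition of Green's function by Donati, Lacave and Miot
\cite{DLM}, who also used the radial change of variable of Section 6.
Restricting the support of the vorticity and removing the restriction
afterwards is familiar from Turkington's variational method \cite{Tu}.
Topological methods were applied to the plasma problem in \cite{BB}, and fixed
point methods to vortex dipoles in \cite{HT}. Lemma \ref{disc} is the
isoperimetric argument of Lions \cite{Li}. What appears to be new is the use of
a movable square at the scale of the core, together with Proposition \ref{key}.
\end{remark}

We use Schauder's theorem in the following form: a continuous self-map of a set
homeomorphic to a nonempty compact convex subset of a Banach space has a fixed
point. The other tools for Theorems \ref{thm1} and \ref{thm2} are linear
elliptic theory \cite{GT}, Sard's theorem and the planar isoperimetric
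inequality. No result of \cite{CW}, or of any other paper on vortices, is
assumed.

In Section 2 we pass to an elliptic problem and state the general result,
Theorem \ref{thm3}. Section 3 treats the problem in a square, and Section 4
sets up the fixed point map. Theorem \ref{thm3} is proved in Section 5, and
Theorems \ref{thm1} and \ref{thm2} in Section 6, which does not depend on
Section 5. The Appendix identifies the limiting shape of the core.

\section{Helical solutions and a general elliptic model}

Throughout, $p>1$ is fixed, $L=|\ln\ep|$ and $F(t)=t_+^{p+1}/(p+1)$. We study
\begin{equation}\label{model}
\mathcal Lu:=-\dv(K(x)\nabla u)=\ep^{-2}(u-Lq)_+^p\ \text{ in }\Omega,
\qquad u=0\ \text{ on }\partial\Omega .
\end{equation}
Here $\Omega\subset\R^2$ is a bounded smooth domain, the matrix
$K\in C^\infty(\overline\Omega)$ is symmetric and positive definite on
$\overline\Omega$, and $q\in C^\infty(\overline\Omega)$ is positive on
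$\overline\Omega$. Helical flows correspond to
\begin{equation}\label{helicaldata}
\Omega=B_{R^*}(0),\qquad K=K_H:=I-\frac{x\otimes x}{k^2+|x|^2},\qquad
q=\frac\alpha2|x|^2+\beta
\end{equation}
with a constant $\beta>0$. Let $\zeta=(x_2,-x_1,k)$ be the vector field which
generates the group $H_\theta$.

\begin{lemma}\label{lift}
Let $u\in C^2(\overline\Omega)$ solve \eqref{model} with the data
\eqref{helicaldata}. Extend $u$ and $q$ from $\{x_3=0\}$ to $\overline D$ as
$H_\theta$-invariant functions, and set
\[
\mathbf V=\frac{k\,\nabla u\times\zeta}{|\zeta|^2},\qquad
\mathbf W=\mathbf V+k\alpha L\mathbf e_3,\qquad
P_0=-\frac{|\mathbf W|^2}2-\frac{F(u-Lq)}{\ep^2}.
\]
Then $(\mathbf v,P)(x,t)=(\mathbf V,P_0)(x+k\alpha Lt\mathbf e_3)$ is a $C^1$
solution of \eqref{euler}, and
\begin{equation}\label{curl}
\curl\mathbf V=\frac wk\,\zeta,\qquad w=\ep^{-2}(u-Lq)_+^p .
\end{equation}
\end{lemma}

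\begin{proof}
We have $\zeta\cdot\nabla u=0$ and
$\curl(\zeta/|\zeta|^2)=-2k\zeta/|\zeta|^4$. Hence $\dv\mathbf V=0$ and
$\zeta\times\mathbf V=k\nabla u$. On $\partial D$ the vector $\nabla u$ is
normal, so $\mathbf V\cdot\mathbf n=0$.

Differentiating $\mathbf V\circ H_\theta=\bar Q_\theta\mathbf V$ gives
$(\zeta\cdot\nabla)\mathbf V=(\mathbf V_2,-\mathbf V_1,0)$. Since
$\mathbf V\cdot\zeta=0$,
\[
\curl\mathbf V\times\zeta
=(\zeta\cdot\nabla)\mathbf V+\textstyle\sum_i\mathbf V_i\nabla\zeta_i=0 .
\]
On $\{x_3=0\}$, eliminating $\partial_3u$ by $\zeta\cdot\nabla u=0$ gives
$(\mathbf V_1,\mathbf V_2)=((K_H\nabla u)_2,-(K_H\nabla u)_1)$. So the third
component of $\curl\mathbf V$ equals $\mathcal Lu=w$ there, and everywhere by
invariance. This proves \eqref{curl}. Finally
$\alpha\,\zeta\times\mathbf e_3=-\nabla q$, so that
\[
(\mathbf W\cdot\nabla)\mathbf V
=\curl\mathbf V\times\mathbf W+\tfrac12\nabla|\mathbf W|^2
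=w\nabla(u-Lq)+\tfrac12\nabla|\mathbf W|^2=-\nabla P_0 .
\]
This is the momentum equation for $(\mathbf v,P)$.
\end{proof}

For the general model we prove the following.

\begin{theorem}\label{thm3}
Let $x_{0,1},\dots,x_{0,m}\in\Omega$ be distinct. Assume that each of them is a
strict local minimum point, a strict local maximum point or a non-degenerate
critical point of $q^2\sqrt{\det K}$. Then for all small $\ep$ problem
\eqref{model} has a solution $u_\ep\in C^2(\overline\Omega)$ such that
$\{u_\ep>Lq\}$ has exactly $m$ components $A_{\ep,j}$, and the following hold.
\begin{enumerate}
\item There are points $x_{\ep,j}\to x_{0,j}$ and constants $R_1,R_2>0$
independent of $\ep$ with
$B_{R_1\ep}(x_{\ep,j})\subset A_{\ep,j}\subset B_{R_2\ep}(x_{\ep,j})$.
\item $\ep^{-2}\int_{A_{\ep,j}}(u_\ep-Lq)_+^p\,dx\to
2\pi(q\sqrt{\det K})(x_{0,j})$ as $\ep\to0$.
\end{enumerate}
\end{theorem}

\begin{remark}
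When all the points are minima, or all are maxima, this is
\cite[Theorem 2.2]{CW}. Ground states, which concentrate at a single minimum
point, were studied in \cite{DV} for scalar $K$ and in \cite{CW3} for the
helical operator.
\end{remark}

\section{The problem in a square}

There is no small parameter in this section. Let $S=[-R,R]^2$ with $R\ge1$. For
$U\in C(S)$, and for bounded $f$ with compact support, put
\[
\sigma_U=U_+^p\mathbf 1_S,\qquad M(U)=\int\sigma_U,\qquad
Nf(y)=\frac1{2\pi}\int\ln\frac1{|y-y'|}\,f(y')\,dy' .
\]
Recall that $Nf\in W^{2,4}_{loc}(\R^2)\subset C^1(\R^2)$ and $-\Delta Nf=f$.
Fix a number $\bar M\ge1$.

\begin{lemma}\label{lip}
There are $\ell,\Lambda\ge1$, depending on $p$ and $\bar M$ but not on $R$,
such that every $\ell$-Lipschitz function $U$ on $S$ with $M(U)\le\bar M$
satisfies
\[
U\le\Lambda\ \text{ in }S,\qquad|\nabla N\sigma_U|\le\ell-1\ \text{ in }\R^2 .
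\]
\end{lemma}

\begin{proof}
Let $\ell\ge1$ be arbitrary for now. We may assume $b=\max U>0$. A disc of
radius $r\le1$ centered in $S$ has at least a quarter of its area in $S$. With
$r=\min\{1,b/(2\ell)\}$ this gives $(b/2)^p\pi r^2/4\le\bar M$. Hence
$b\le\Lambda:=C\ell^{2/(p+2)}$, where $C=C(p,\bar M)\ge1$. Splitting the
integral at $|y-y'|=\Lambda^{-p/2}$, we find
\[
|\nabla N\sigma_U(y)|\le\frac1{2\pi}\int\frac{\sigma_U(y')}{|y-y'|}\,dy'
\le(1+\bar M)\Lambda^{p/2}=(1+\bar M)C^{p/2}\ell^{p/(p+2)} .
\]
This is at most $\ell-1$ when $\ell$ is large.
\end{proof}

Next we write down the balance of forces across a line, an identity of Pohozaev
type. Let $U\in C^1(S)$, $\sigma=\sigma_U$, $M=M(U)$ and $g=U-N\sigma$. For
$i=1,2$ and $|t|\le R$ define
\[
\Pi_i(t)=\int_{S\cap\{y_i=t\}}F(U),\qquad
I_i(t)=\frac1{2\pi}\iint_{y_i'<t<y_i}
\frac{y_i-y_i'}{|y-y'|^2}\,\sigma(y)\sigma(y')\,dy\,dy' .
\]
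Both are nonnegative. Integrate
$\partial_iF(U)=\sigma\partial_iN\sigma+\sigma\partial_ig$ over
$S\cap\{y_i>t\}$. The kernel of $\partial_iN$ is odd, so the pairs $y,y'$ which
both lie in $\{y_i>t\}$ contribute nothing. We obtain
\begin{equation}\label{balance}
\Pi_i(t)=\Pi_i(R)+I_i(t)-\int_{\{y_i>t\}}\sigma\,\partial_ig .
\end{equation}
By Fubini's theorem,
\begin{equation}\label{virial}
\sum_{i=1}^2\int_{-R}^R\Pi_i=2\int_SF(U),\qquad
\sum_{i=1}^2\int_{-R}^RI_i
=\frac1{4\pi}\iint\sigma(y)\sigma(y')\,dy\,dy'=\frac{M^2}{4\pi}.
\end{equation}

\begin{proposition}\label{key}
There are $R\ge1$ and $\eta>0$, depending only on $p$ and $\bar M$, with the
following property. Let $U\in C^1(S)$ and $g=U-N\sigma_U$ satisfy
\[
|\nabla U|\le\ell,\qquad\bar M^{-1}\le M(U)\le\bar M,\qquad
|\nabla g|\le\eta,\qquad\int_S\sigma_U\nabla g=0 .
\]
Then $U\le0$ on $\partial S$.
\end{proposition}

\begin{proof}
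Put $b_0=(16\pi\bar M)^{-1}$ and $\mu_0=\frac\pi4b_0^{p+2}\ell^{-2}$. Choose
$R$, and then $\eta$, so that
\begin{equation}\label{Rchoice}
\frac{\mu_0}{2\pi}\ln R>\Lambda+\bar M+1,\qquad
\eta=\frac1{512\pi R^3\Lambda^p\bar M^2}.
\end{equation}

\emph{Step 1.} We claim that
\begin{equation}\label{pressure}
\Pi_i(-R)=\Pi_i(R),\qquad
\Pi_i(t)\ge\Pi_i(R)+\tfrac12I_i(t)\quad\text{for }|t|\le R .
\end{equation}
The equality is \eqref{balance} at $t=-R$. The line $\{y_i=t\}$ divides
$\sigma$ into a part of mass $\mu\le M/2$ and a part of mass at least $M/2$.
Since $\int\sigma\partial_ig=0$, the last term in \eqref{balance} is at most
$\eta\mu$ in absolute value. The $y_i$-marginal of $\sigma$ has density at most
$2R\Lambda^p$. So the integral of $|y_i-t|\sigma$ over the heavier side is at
least $(M/2)^2/(4R\Lambda^p)$. As $|y-y'|^2\le8R^2$,
\[
I_i(t)\ge\frac{\mu}{16\pi R^2}\cdot\frac{M^2}{16R\Lambda^p}\ge2\eta\mu ,
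\]
and \eqref{pressure} follows.

\emph{Step 2.} Let $y^0$ be a maximum point of $U$. From \eqref{pressure} and
\eqref{virial},
\[
M\,U(y^0)\ge2\int_SF(U)\ge\frac{M^2}{8\pi}.
\]
Thus $U(y^0)\ge2b_0$, and $U\ge b_0$ on $S\cap B_{b_0/\ell}(y^0)$. So a mass of
at least $\mu_0$ lies within distance $1$ of $y^0$. The remaining mass lies
within distance $3R$, and therefore
\begin{equation}\label{Nlower}
N\sigma(y^0)\ge-\frac{M-\mu_0}{2\pi}\ln(3R).
\end{equation}

\emph{Step 3.} Suppose that $U>0$ somewhere on $\partial S$. By
\eqref{pressure} there is an $i$ such that $\Pi_i(t)>0$ for all $|t|\le R$. So
each segment $S\cap\{y_i=t\}$ contains a point $y$ with $U(y)>0$, and
\[
\max_Sg\ge g(y)>-N\sigma(y)\ge\frac1{2\pi}\int\ln|t-y_i'|\,\sigma(y')\,dy' .
\]
For $|y_i'|\le R$ the mean of $\ln|t-y_i'|$ over $t\in[-R,R]$ is at least
$\ln R-1$. Hence $\max_Sg\ge\frac M{2\pi}(\ln R-1)$. The oscillation of $g$ is
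at most $3R\eta\le1$. With \eqref{Nlower} we get
\[
\Lambda\ge U(y^0)\ge\frac M{2\pi}(\ln R-1)-1-\frac{M-\mu_0}{2\pi}\ln(3R)
\ge\frac{\mu_0}{2\pi}\ln R-\bar M-1 ,
\]
which contradicts \eqref{Rchoice}.
\end{proof}

\section{The fixed point problem}

Write $B_r=B_r(0)$. A smooth embedding $\chi:\overline{B_{3d}}\to\Omega$ is an
\emph{isothermal chart} if $(D\chi)^tK^{-1}(\chi)D\chi$ is a scalar matrix at
each point. In this section we fix isothermal charts $\chi_1,\dots,\chi_m$ with
disjoint images. On $\overline{B_{3d}}$ define the smooth positive functions
\[
J_j=|\det D\chi_j|,\quad a_j=(\det K)^{1/4}\circ\chi_j,\quad
Q_j=a_j\,(q\circ\chi_j),\quad\rho_j=J_ja_j^{-1-p}.
\]
The matrix $J_j(D\chi_j)^{-1}K(\chi_j)(D\chi_j)^{-t}$ is scalar with
determinant $a_j^4$, so it equals $a_j^2I$. Changing variables, we get
$J_j\,(\mathcal Lu)\circ\chi_j=-\dv(a_j^2\nabla(u\circ\chi_j))$, that is,
\begin{equation}\label{liouville}
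\frac{J_j}{a_j}\,(\mathcal Lu)\circ\chi_j
=-\Delta\psi_j+\frac{\Delta a_j}{a_j}\psi_j,
\qquad\text{where }\psi_j=a_j\,(u\circ\chi_j).
\end{equation}
In the $j$-th chart the equation in \eqref{model} becomes
\begin{equation}\label{chart}
\frac{J_j}{a_j}\,(\mathcal Lu)\circ\chi_j=\ep^{-2}\rho_j(\psi_j-LQ_j)_+^p .
\end{equation}

By \cite[Theorem 9.15 and Lemma 9.17]{GT}, $\mathcal L$ is an isomorphism from
$W^{2,4}\cap H^1_0(\Omega)$ onto $L^4(\Omega)$. The first space embeds in
$C^1(\overline\Omega)$. Fix $\vartheta\in C_c^\infty(B_{3d})$ with
$0\le\vartheta\le1$ and $\vartheta=1$ on $B_{2d}$.

\begin{lemma}\label{potential}
Let $f_1,\dots,f_m$ be bounded and vanish outside $B_{3d/2}$. Let
$u\in W^{2,4}\cap H_0^1(\Omega)$ solve
\begin{equation}\label{linear}
\frac{J_j}{a_j}\,(\mathcal Lu)\circ\chi_j=f_j\ \text{ in }B_{3d}\quad(1\le j\le m),
\qquad\mathcal Lu=0\ \text{ outside }\bigcup_j\chi_j(B_{3d}).
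\end{equation}
Then, with each term of the sum extended by zero,
\[
u=\sum_j\frac{\vartheta Nf_j}{a_j}\circ\chi_j^{-1}+\omega,\qquad
\|\omega\|_{C^1(\overline\Omega)}\le C\sum_j\|f_j\|_{L^1}.
\]
\end{lemma}

\begin{proof}
We have $\omega\in W^{2,4}\cap H^1_0(\Omega)$ and $\mathcal L\omega=0$ outside
the charts. By \eqref{liouville},
\[
\frac{J_j}{a_j}\,(\mathcal L\omega)\circ\chi_j
=2\nabla\vartheta\cdot\nabla Nf_j
+\Big(\Delta\vartheta-\vartheta\frac{\Delta a_j}{a_j}\Big)Nf_j .
\]
The $L^4$ norm of the right side is at most $C\|f_j\|_{L^1}$, because
$\nabla\vartheta=0$ on $B_{2d}$ and $\ln|\cdot|\in L^4_{loc}$.
\end{proof}

Choose $\bar M$ with $2/\bar M\le2\pi Q_j\le\bar M/2$ for all $j$. Let
$\ell,\Lambda,R,\eta$ be the constants of Section 3, and set
\[
X=\{U\in C(S):\ U\text{ is $\ell$-Lipschitz},\ M(U)\le\bar M,\ U(0)\ge-2R\ell\}.
\]
This set is convex and contains $0$. It is compact by Lemma \ref{lip} and the
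Arzel\`a--Ascoli theorem. Our unknowns are profiles $U_j\in X$ and centers
$z_j\in\overline{B_d}$, for $1\le j\le m$. From now on $\ep$ is small, and all
constants, including those in $O(\cdot)$, are independent of $\ep$ and of the
unknowns.

Given the unknowns, write $\sigma_j=\sigma_{U_j}$, $M_j=M(U_j)$ and
\[
\delta_j=\frac{\ep}{\sqrt{\rho_j(z_j)}},\qquad
f_j(\xi)=\frac1{\delta_j^2}\,\sigma_j\Big(\frac{\xi-z_j}{\delta_j}\Big),\qquad
h_j(y)=\Big(\frac{\rho_j(z_j+\delta_jy)}{\rho_j(z_j)}\Big)^{1/p}.
\]
Note that $h_j(0)=1$ and $\|h_j-1\|_{C^1(S)}=O(\ep)$. Let $u$ solve
\eqref{linear}, and put
\[
V_j(y)=(\psi_j-LQ_j)(z_j+\delta_jy),\qquad|y|\le d/\delta_j .
\]
The scaling is chosen so that \eqref{chart} holds on $z_j+\delta_jS$ whenever
$U_j=h_jV_j$ on $S$. By Lemma \ref{potential},
\[
V_j(y)=N\sigma_j(y)+\frac{M_j}{2\pi}\ln\frac1{\delta_j}
+\big(a_j\,(\omega\circ\chi_j)-LQ_j\big)(z_j+\delta_jy)
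\]
with $\|\omega\|_{C^1}=O(1)$. Consequently
\begin{align}
V_j(0)&=L\Big(\frac{M_j}{2\pi}-Q_j(z_j)\Big)+O(1),\label{value}\\
\nabla(V_j-N\sigma_j)(y)&=-\delta_jL\,\nabla Q_j(z_j+\delta_jy)+O(\ep),
\qquad|y|\le d/\delta_j .\label{gradient}
\end{align}

We define a new mass $\hat M_j$, a new profile $\hat U_j$ and a force
$\Phi_j\in\R^2$ by
\begin{align}
\hat M_j&=M_j+\frac{2\pi}L\big(U_j(0)-V_j(0)\big),\label{newmass}\\
\hat U_j&=h_j\,(V_j+\lambda_j)\ \text{ on }S,\quad
\text{with $\lambda_j\in\R$ such that }M(\hat U_j)=\hat M_j,\label{newprofile}\\
\Phi_j&=\frac1{\delta_jL\hat M_j}\int_S(\hat U_j)_+^p\,
\nabla(\hat U_j-N\sigma_j).\label{force}
\end{align}

\begin{lemma}\label{map}
For small $\ep$, the quantities $\hat U_j$ and $\Phi_j$ are well defined and
continuous on $X^m\times(\overline{B_d})^m$. Moreover,
\[
\hat U_j\in X,\qquad\hat M_j=2\pi Q_j(z_j)+O(L^{-1}),\qquad
\Phi_j=-\nabla Q_j(z_j)+O(L^{-1}).
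\]
\end{lemma}

\begin{proof}
The formula for $\hat M_j$ follows from \eqref{value}, since $X$ is bounded. In
particular $\bar M^{-1}\le\hat M_j\le\bar M$. The function
$\lambda\mapsto M(h_j(V_j+\lambda))$ is continuous, has range $[0,\infty)$, and
is strictly increasing where it is positive. So $\lambda_j$ exists and is
unique, and it depends continuously on $(h_j,V_j,\hat M_j)$. The functions
$f_j\in L^4$ depend continuously on the unknowns. Hence so do
$u\in C^1(\overline\Omega)$, $V_j,\hat U_j\in C^1(S)$ and $\Phi_j$.

By Lemma \ref{lip} and \eqref{gradient}, $V_j+\lambda_j$ has bounded
oscillation on $S$. Since $0<M(\hat U_j)\le\bar M$, its maximum is positive and
its minimum is bounded above. Thus $V_j+\lambda_j=O(1)$ on $S$, and
\eqref{gradient} gives
\begin{equation}\label{newgradient}
\nabla(\hat U_j-N\sigma_j)=-\delta_jL\,\nabla Q_j(z_j)+O(\ep)\quad\text{on }S .
\end{equation}
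This proves the formula for $\Phi_j$. With Lemma \ref{lip} it also gives
$|\nabla\hat U_j|\le\ell-1+O(\ep L)\le\ell$. As $\hat U_j$ is positive
somewhere, $\hat U_j(0)\ge-2R\ell$. So $\hat U_j\in X$.
\end{proof}

\begin{proposition}\label{solution}
Let $\ep$ be small, and suppose that $\hat U_j=U_j$ and $\Phi_j=0$ for all $j$.
Then $u$ belongs to $C^2(\overline\Omega)$ and solves \eqref{model}. The set
$\{u>Lq\}$ has exactly $m$ components $A_j\subset\chi_j(z_j+\delta_jS)$, and
each $\overline{A_j}$ is homeomorphic to a closed disc. There are points
$x_{\ep,j}$ and constants $R_1,R_2>0$ such that
\begin{gather}
B_{R_1\ep}(x_{\ep,j})\subset A_j\subset B_{R_2\ep}(x_{\ep,j}),\label{size}\\
\ep^{-2}\int_{A_j}(u-Lq)_+^p\,dx
=2\pi\big(q\sqrt{\det K}\big)(\chi_j(z_j))+O(L^{-1}).\label{circulation}
\end{gather}
\end{proposition}

\begin{proof}
Since $\hat M_j=M_j$, \eqref{newmass} gives $U_j(0)=V_j(0)$. Evaluating
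\eqref{newprofile} at $0$ then gives $\lambda_j=0$. Thus $U_j=h_jV_j$, and
\eqref{model} holds on each set $\chi_j(z_j+\delta_jS)$. By
\eqref{newgradient} and $\Phi_j=0$, Proposition \ref{key} applies to $U_j$.
Hence
\begin{equation}\label{boundary}
V_j\le0\quad\text{on }\partial S .
\end{equation}
Outside the sets $\chi_j(z_j+\delta_jS)$ we have $\mathcal Lu=0$, so we must
show that $u\le Lq$ there. We distinguish three regions.

Outside $B_{1/L}(z_j)$ we have $Nf_j\le\frac{\bar M}{2\pi}\ln(2L)$. By Lemma
\ref{potential}, $u\le C\ln L<Lq$ outside $\bigcup_j\chi_j(B_{1/L}(z_j))$.

For $|y|\le1/(\delta_jL)$, \eqref{gradient} and $V_j(0)=U_j(0)=O(1)$ give
$V_j=N\sigma_j+O(1)$. Also
$N\sigma_j(y)\le-(2\pi\bar M)^{-1}\ln(|y|-2R)$ when $|y|\ge2R+1$. So there is a
constant $R'>2R$ such that $V_j<0$ for $R'\le|y|\le1/(\delta_jL)$.

We claim that for small $\ep$ the set $G_j=\{V_j>0\}\cap B_{R'}$ has the form
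\begin{equation}\label{star}
\{y^0+te:\ |e|=1,\ 0\le t<t(e)\}
\end{equation}
for some point $y^0$ and some continuous function $t(e)>0$. Suppose that this
fails along a sequence $\ep\to0$. Along a subsequence $U_j\to U$ in $X$, and by
\eqref{gradient} $V_j$ converges in $C^1(\overline{B_{R'}})$ to a function
$V=N\sigma_U+\text{const}$. We have $V=U$ on $S$, $M(U)>0$ and $U\le0$ on
$\partial S$. By Lemma \ref{disc}, $V$ is positive in a disc contained in $S$,
negative outside its closure, and has negative radial derivative on its
boundary. Every function sufficiently close to $V$ in $C^1(\overline{B_{R'}})$
changes sign exactly once, and transversally, on each ray from the center of
this disc. So its positivity set has the form \eqref{star}, a contradiction.

The connected set $G_j$ meets $S$, and by \eqref{boundary} it does not meet
$\partial S$. Hence $G_j\subset S$. So $u$ solves \eqref{model} in all of
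$\Omega$, and $A_j=\chi_j(z_j+\delta_jG_j)$. By \eqref{star},
$\overline{A_j}$ is homeomorphic to a closed disc. The right side of
\eqref{model} is Lipschitz, so $u\in C^2(\overline\Omega)$ by
\cite[Theorem 6.14]{GT}.

The function $U_j$ is $\ell$-Lipschitz, nonpositive on $\partial S$, and has
maximum at least $(4R^2\bar M)^{-1/p}$. So $G_j$ contains a disc of radius
$\ell^{-1}(4R^2\bar M)^{-1/p}$. Together with $G_j\subset S$ this gives
\eqref{size}. Finally, the left side of \eqref{circulation} equals
\[
\int a_jf_j\,d\xi=a_j(z_j)M_j+O(\ep)=2\pi(a_jQ_j)(z_j)+O(L^{-1}),
\]
and $a_jQ_j=(q\sqrt{\det K})\circ\chi_j$.
\end{proof}

\section{Proof of Theorem \ref{thm3}}

Every point of a smooth Riemannian surface has smooth local coordinates in
which the metric is a positive function times the Euclidean one; see \cite{Ch}.
Applying this to the metric $K^{-1}$, we obtain isothermal charts with disjoint
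images and $\chi_j(0)=x_{0,j}$. Since $Q_j^2=(q^2\sqrt{\det K})\circ\chi_j$,
the origin is a strict local extremum or a non-degenerate critical point of
$Q_j$.

\begin{lemma}\label{trap}
For each $d'\in(0,d]$ there are a set $E_j\subset B_{d'}$ homeomorphic to a
closed disc and an invertible matrix $T_j$ such that
$z\mapsto z-T_j\nabla Q_j(z)$ maps $E_j$ into its interior.
\end{lemma}

\begin{proof}
At a non-degenerate critical point take $T_j=(D^2Q_j(0))^{-1}$ and a small
closed disc about $0$.

At a strict minimum, decrease $d'$ so that
$Q_j(0)<\min_{\partial B_{d'}}Q_j$. By Sard's theorem there is a regular value
$t$ strictly between these two numbers. The component of $\{Q_j<t\}$ containing
$0$ is compactly contained in $B_{d'}$ and is bounded by finitely many smooth
Jordan curves. Let $E_j$ be the closed region enclosed by the outer one. It is
homeomorphic to a closed disc by the Schoenflies theorem. Along $\partial E_j$
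the field $-\nabla Q_j$ points strictly inward. So $T_j$ can be taken to be a
small positive multiple of the identity.

At a strict maximum, apply this argument to $-Q_j$ and change the sign of $T_j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
Fix $d'$. The image of $E_j$ in Lemma \ref{trap} is compact, so it has positive
distance from $\partial E_j$. By Lemma \ref{map}, for small $\ep$ the map
\begin{equation}\label{themap}
(U_j,z_j)_{j=1}^m\longmapsto(\hat U_j,\ z_j+T_j\Phi_j)_{j=1}^m
\end{equation}
sends $\prod_j(X\times E_j)$ continuously into itself. By Schauder's theorem it
has a fixed point, and Proposition \ref{solution} applies to that point.

For $d'=d/n$ this works when $\ep\le\ep_n$, and we may assume that $\ep_n$
decreases strictly to $0$. Use $d'=d/n$ for $\ep\in(\ep_{n+1},\ep_n]$. Then
$z_j\to0$ as $\ep\to0$. The constants in Proposition \ref{solution} do not
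depend on $d'$, so \eqref{size} and \eqref{circulation} give the theorem.
\end{proof}

\section{Proof of Theorems \ref{thm1} and \ref{thm2}}

We treat all $m\ge1$ together. Take the data \eqref{helicaldata} with
\begin{equation}\label{qchoice}
\alpha=\frac c{4\pi k\sqrt{k^2+r_*^2}},\qquad
\beta=\frac\alpha2(3r_*^2+4k^2).
\end{equation}
Here the charts are explicit. Let $r(s)$ solve $r'=kr/\sqrt{k^2+r^2}$ with
$r(0)=r_*$. In polar coordinates the metric $K_H^{-1}$ is
\[
(1+r^2/k^2)\,dr^2+r^2d\theta^2=r^2(ds^2+d\theta^2).
\]
Choose $d$ with $3d<\pi/m$ and $r(3d)<R^*$. Then
\[
\chi_j(s,\theta)=\bar R_{2\pi(j-1)/m}\big(r(s)\cos\theta,\ r(s)\sin\theta\big),
\qquad1\le j\le m,
\]
are isothermal charts with disjoint images. The functions $J_j,a_j,\rho_j,Q_j$
depend neither on $j$ nor on $\theta$. With $\nu=k^2+r(s)^2$ and
$\nu_*=k^2+r_*^2$ we have $\det K_H=k^2/\nu$ and $q=\frac\alpha2(\nu+3\nu_*)$.
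Hence
\[
Q_j=Q=\frac{\alpha\sqrt k}2\,(\nu+3\nu_*)\nu^{-1/4},\qquad
\frac{dQ}{d\nu}=\frac{3\alpha\sqrt k}8\,(\nu-\nu_*)\nu^{-5/4}.
\]
So $Q'(s)$ has the sign of $s$. Also
\begin{equation}\label{cvalue}
2\pi\big(q\sqrt{\det K_H}\big)(\chi_j(0))=4\pi\alpha k\sqrt{\nu_*}=c .
\end{equation}
Fix $T>0$ with $T\max_{|s|\le d}|Q'(s)|<d$. Then $s\mapsto s-TQ'(s)$ maps
$[-d,d]$ into $(-d,d)$.

Let $Y$ be the compact convex set of unknowns for which
\[
U_1=\dots=U_m\in X\text{ is even in }y_2,\qquad
z_1=\dots=z_m=(s,0),\quad|s|\le d .
\]
The operator $\mathcal L$ commutes with rotations and reflections of the disc.
So for unknowns in $Y$ the solution $u$ of \eqref{linear} is invariant under
$\bar R_{2\pi/m}$ and even in $x_2$. It follows that the $\hat U_j$ coincide
and are even in $y_2$, and that the $\Phi_j$ coincide and have second component
zero. By Lemma \ref{map}, for small $\ep$ the map
\[
(U_j,z_j)_{j=1}^m\longmapsto(\hat U_j,\ z_j+T\Phi_j)_{j=1}^m
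\]
sends $Y$ continuously into itself. By Schauder's theorem it has a fixed point,
with centers $(s_\ep,0)$. There $\Phi_j=0$, so $Q'(s_\ep)=O(L^{-1})$ and
$s_\ep\to0$.

Proposition \ref{solution} now gives a solution $u_\ep$ of \eqref{model}, and
Lemma \ref{lift} turns it into a $C^1$ solution $(\mathbf v_\ep,P_\ep)$ of
\eqref{euler}. By \eqref{curl}, $\supp\mathbf w_\ep(\cdot,0)$ is the union of
the $m$ disjoint helical tubes with cross-sections $\overline{A_j}$. These
cross-sections shrink to $\chi_j(0)$, and by \eqref{size} their diameters are
comparable to $\ep$. Moreover,
\begin{equation}\label{travel}
\mathbf w_\ep(x,t)=\mathbf w_\ep(x+k\alpha Lt\mathbf e_3,0).
\end{equation}
As the tubes are $H_\theta$-invariant, they move as stated.

It remains to identify the limit. By \eqref{circulation} and \eqref{cvalue},
the function $w_\ep=\ep^{-2}(u_\ep-Lq)_+^p$ converges weakly, as a measure, to
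the sum of point masses $c$ at the points $\chi_j(0)$. The map
$(x',\theta)\mapsto H_\theta(x',0)$ has Jacobian $k$. So for
$\Psi\in C_c(\R^3;\R^3)$,
\begin{align*}
\int_D\mathbf w_\ep(x,0)\cdot\Psi\,dx
&=\int_\Omega w_\ep(x')\int_\R(\zeta\cdot\Psi)(H_\theta(x',0))\,d\theta\,dx'\\
&\longrightarrow c\sum_{j=1}^m\int_\R(\zeta\cdot\Psi)(H_\theta(\chi_j(0),0))\,d\theta
=c\sum_{j=1}^m\int_{\gamma_j(0)}\Psi\cdot\mathbf t_{\gamma_j(0)} .
\end{align*}
The last equality holds because $\theta\mapsto H_\theta(\chi_j(0),0)$
parametrizes $\gamma_j(0)$ with velocity $\zeta$. This is the required
convergence at $\tau=0$. By \eqref{travel} and \eqref{motion}, at time
$t=\tau/L$ the vorticity and the helices have both been translated by
$-k\alpha\tau\mathbf e_3$. So the convergence holds for every $\tau$, and both
theorems are proved. \qed

\appendix
\section{The shape of the limiting core}

We use the notation of Section 3. Recall the isoperimetric inequality: a
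nonempty bounded open set $G\subset\R^2$ with $C^2$ boundary satisfies
$|\partial G|^2\ge4\pi|G|$, with equality only if $G$ is a disc. The following
argument is that of Lions \cite{Li}.

\begin{lemma}\label{disc}
Let $U\in C(S)$ satisfy $M(U)>0$ and $U\le0$ on $\partial S$. Suppose that $U$
agrees on $S$ with a function $V=N\sigma_U+\text{\rm const}$. Then $\{V>0\}$ is
a disc contained in $S$, $V<0$ outside its closure, and the outer normal
derivative of $V$ on its boundary is negative.
\end{lemma}

\begin{proof}
Outside $S$ the function $V$ is harmonic and tends to $-\infty$, so $V\le0$
there. Hence $-\Delta V=V_+^p$ in $\R^2$ and $V\in C^2(\R^2)$. In
\eqref{balance} we now have $\nabla g=0$ and $\Pi_i(R)=0$. So \eqref{virial}
gives $\int F(V)=M^2/(8\pi)$, where $M=M(U)$.

For $0<t<b:=\max V$ put $G_t=\{V>t\}$ and $\mu(t)=\int_{G_t}V^p$. By Sard's
theorem almost every $t$ is a regular value. For such $t$ the divergence theorem
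and the coarea formula give
\[
\mu(t)=\int_{\partial G_t}|\nabla V|,\qquad
-\mu'(t)=t^p\int_{\partial G_t}\frac1{|\nabla V|}.
\]
Using in turn the monotonicity of $\mu^2$, the Cauchy--Schwarz inequality and
the isoperimetric inequality, we get
\[
\frac{M^2}2\ge-\int_0^b\mu\mu'\,dt\ge\int_0^bt^p|\partial G_t|^2\,dt
\ge4\pi\int_0^bt^p|G_t|\,dt=4\pi\int F(V)=\frac{M^2}2 .
\]
So $G_t$ is a disc for almost every $t$. The set $\{V>0\}$ is then a bounded
increasing union of discs, and hence a disc. Outside its closure $V$ is
harmonic, nonpositive and nonconstant, and therefore negative. Hopf's lemma,
applied in the disc, gives the sign of the normal derivative.
\end{proof}

\end{document}
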